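\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{citedtheorem}{Theorem}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mco}{\mathcal{O}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\begin{document}

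\title[Heitmann's conjectures on perfect ideals]
{Heitmann's conjectures on the minimal number of generators of perfect
ideals in a regular local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13E15, 13H05, 13C14, 13D10}
\keywords{Regular local ring, perfect ideal, number of generators, leading
form, non-liftable variety}

\begin{abstract}
Heitmann conjectured two extensions of the Hilbert--Burch bound to perfect
ideals of height $g$ in a regular local ring which, modulo the $n$-th power
of the maximal ideal, lie in no ideal of height $g-2$. We show that each
conjecture is true if and only if $(g-2)(n-2)\leq 2$. The counterexamples are
explicit and exist in every characteristic. For ideals of order $n-1$ in a
power series ring over a field, we find the optimal bound in height three and
its asymptotic value in every height. In mixed characteristic, for $g$ large
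and $n\geq 3$, we prove that there is no bound at all in terms of $g$ and
$n$. This last result rests on the existence of projective varieties that do
not lift to characteristic zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Let $(R,\mfm)$ be a regular local ring and let $\mu(J)$ denote the minimal
number of generators of an ideal $J$. Recall that $J$ is perfect when $R/J$
is Cohen--Macaulay. The height of a perfect ideal does not bound $\mu(J)$, not
even for primes of height two in dimension three, as T.T.~Moh showed in
\cite{moh}. In height two, however, many generators force a high order.
Indeed, the Hilbert--Burch Theorem \cite[Theorem~1.4.17]{bh} gives
$J\subseteq\mfm^{\mu(J)-1}$, so that $\mu(J)\leq n$ whenever
$J\not\subseteq\mfm^n$.

In 2022, R.C.~Heitmann \cite{heitmann} looked for a version of this statement
in an arbitrary height $g$. The natural candidate for the bound is
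\[
\beta(g,n)=\binom{g+n-2}{g-1},
\]
the number of generators of $\mfm^{n-1}$ in dimension $g$. He proved that
$(J+\mfm^n)/\mfm^n$ needs at most $\beta(g,n)$ generators if $\dim R=g$
\cite[Proposition~2.2]{heitmann}. He also found perfect ideals of height three
for which $(J+\mfm^3)/\mfm^3$ needs arbitrarily many
\cite[Example~2.3]{heitmann}. Modulo $\mfm^3$, these ideals lie in a principal
ideal. This led him to the following two statements
\cite[Conjectures~2.4 and~2.5]{heitmann}. In both, $J$ is a perfect ideal of
height $g$ such that $J\not\subseteq I+\mfm^n$ for every ideal $I$ of height
$g-2$.

\begin{conjA}
$\mu\big((J+\mfm^n)/\mfm^n\big)\leq\beta(g,n)$.
\end{conjA}

\begin{conjB}
If $\mu\big((J+\mfm^n)/\mfm^n\big)\geq\beta(g-1,n)$, then
$\mu(J)\leq\beta(g,n)$.
\end{conjB}

Conjecture~A is worded in \cite{heitmann} for any local ring. We consider
both for regular local rings, of any characteristic, which are the subject of
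that paper. Its main result \cite[Theorem~2.9]{heitmann} says that
$\mu(J)\leq\binom{(g-1)(n-1)}{g-1}$ for $g,n\geq 3$, provided that the leading
forms of degree $n-1$ of $J$ generate an ideal of height at least $g-1$.
Whether this hypothesis is equivalent to that of the conjectures is left open
for $g>3$ in \cite[Remark~2.10]{heitmann}. The last section of
\cite{heitmann} deals with Conjecture~B for $g=3$, small $n$ and
$J\subseteq\mfm^{n-1}$.

Here we decide both conjectures for every pair $(g,n)$. Apart from the
classical cases $g=2$ and $n=2$, they hold for $(3,3)$, $(3,4)$ and $(4,3)$,
and for no other pair. We also measure how far they are from being true. For
ideals $J\subseteq\mfm^{n-1}$ of a power series ring over a field, the optimal
bound is asymptotic to $n^{g-1}$, that is, to $(g-1)!\,\beta(g,n)$, and in
height three it equals $n^2-3n+6$. In mixed characteristic the failure is of a
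different nature: once $g$ is large, no function of $g$ and $n$ can take the
place of $\beta(g,n)$. In particular, the two hypotheses compared in
\cite[Remark~2.10]{heitmann} are not equivalent.

Two questions are not answered here. We do not know if the conjectures hold
for prime ideals. Nor do we know if, for power series rings over a field, some
bound in terms of $g$ and $n$ survives when $J\not\subseteq\mfm^{n-1}$.

Three ideas are used. The first is to perturb the generators of a monomial
ideal by multiples of a socle element of low degree. Heitmann's Example~2.3
is an instance of this, with a socle element of degree one. The second is the
classical inequality $\mu(M)\leq e(M)$ for a maximal Cohen--Macaulay module
(see \cite{sally}), together with its case of equality \cite{bhu}. The third
is that a highly ramified regular local ring agrees with a power series ring
of characteristic $p$ up to a high order. An ideal may thus be very close to
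having height $g-2$ and be kept from it only because some variety does not
lift to characteristic zero. We take the variety from P.~Achinger and
M.~Zdanowicz \cite{az}, and we adapt M.~Schlessinger's comparison between the
deformations of a projective variety and those of its cone
\cite{schlessinger}.

\section{The main result and the steps of its proof}\label{sec-main}

We fix the notation, state the result and describe the parts of its proof.

\begin{notation}\label{not-general}
In what follows, $g,n\geq 2$ are integers and $(R,\mfm,k)$ is a regular local
ring of dimension $d$. Its associated graded ring $G=\gr_{\mfm}(R)$ is a
polynomial ring in $d$ variables over $k$. For $f\in\mfm^j$, let $[f]_j$ be
the class of $f$ in $G_j=\mfm^j/\mfm^{j+1}$. If $f\neq 0$, its leading form is
$f^*=[f]_{\ord(f)}$. Given a proper ideal $I$, the ideal $I^*\subset G$
generated by the leading forms of its elements satisfies
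$\gr(R/I)=G/I^*$, so $\height(I^*)=\height(I)$. We write $e(M)$ for the
multiplicity of a module $M$ with respect to $\mfm$, and
\[
\mu_n(J)=\mu\big((J+\mfm^n)/\mfm^n\big).
\]
Thus $\mu_n(J)\leq\mu_{n+1}(J)\leq\mu(J)$. If $J\subseteq\mfm^{n-1}$, then
$\mu_n(J)=\dim_k J^*_{n-1}$. The height of a vector space of forms means the
height of the ideal that it generates.
\end{notation}

\begin{definition}\label{def-large}
An ideal $J$ of height $g$ is \emph{$n$-large} if there is no ideal $I$ of
height $g-2$ with $J\subseteq I+\mfm^n$.
\end{definition}

An $n$-large ideal is $(n+1)$-large. Any ideal of height at most $g-2$ lies in
a prime of height $g-2$, so in Definition~\ref{def-large} one may equally let
$I$ run over the ideals of height at most $g-2$, or over the primes of height
$g-2$. Since $\beta(g-1,n)\leq\beta(g,n)$, an ideal that satisfies
Conjecture~B also satisfies Conjecture~A.

\begin{maintheorem}
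Let $g,n\geq 2$.
\begin{itemize}
\item[$(1)$] If $(g-2)(n-2)\leq 2$, then Conjectures~A and~B hold in every
regular local ring.
\item[$(2)$] If $(g-2)(n-2)\geq 3$, then Conjectures~A and~B fail in every
regular local ring of dimension at least $g+(n-2)(n-1)^{g-2}$.
\item[$(3)$] Let $g,n\geq 3$. Consider only ideals $J\subseteq\mfm^{n-1}$ in
power series rings over a field, and let $b(g,n)$ be the least upper bound
with which either one of the two conjectures becomes true. Then
\[
(n-2)(n-1)^{g-2}+2g-2\leq b(g,n)\leq (n-1)^{g-1}+g-1,
\]
and $b(3,n)=n^2-3n+6$.
\item[$(4)$] For each prime $p$ there is an integer $g_0$ with the following
property. Given $g\geq g_0$, $n\geq 3$ and $N\geq 3$, there exist a complete
regular local ring of characteristic zero, with residue field
$\overline{\mathbb{F}}_p$, and an $n$-large perfect ideal $J$ of height $g$ in
it, such that $\mu_n(J)>N$.
\end{itemize}
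\end{maintheorem}

The proof has four steps. In Section~\ref{sec-construction} we build
$n$-large perfect ideals with $(n-2)(n-1)^{g-2}+2g-2$ independent generators
of order $n-1$ (Theorem~\ref{FirstStep}). Section~\ref{sec-bounds} contains
the upper bounds (Theorem~\ref{SecondStep}). In Section~\ref{sec-true} we
prove Conjecture~B for the remaining pairs (Theorem~\ref{ThirdStep}).
Section~\ref{sec-mixed} treats mixed characteristic
(Theorem~\ref{FourthStep}) and puts the steps together. Two small examples are
written out in Section~\ref{sec-examples}.

\begin{remark}\label{rem-standard}
The following standard facts are used freely.
\begin{itemize}
\item[$(a)$] Passing from $R$ to $R[t]_{\mfm R[t]}$ makes the residue field
infinite. It preserves heights, perfection, multiplicities, $\mu$ and $\mu_n$,
and commutes with forming $J^*$. We call this \emph{enlarging $k$}. We never
need it to preserve $n$-largeness.
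\item[$(b)$] If $f_1^*,\ldots,f_c^*$ is a regular sequence of degrees
$d_1,\ldots,d_c$, then $f_1,\ldots,f_c$ is a regular sequence,
$(f_1,\ldots,f_c)^*=(f_1^*,\ldots,f_c^*)$ and
$e(R/(f_1,\ldots,f_c))=d_1\cdots d_c$ (see \cite{vv}).
\item[$(c)$] Let $x_1,\ldots,x_g$ be part of a regular system of parameters.
A monomial in the $x_i$ lies in an ideal generated by such monomials only if
one of them divides it. If such an ideal contains a power of each $x_i$, it
is perfect of height $g$ (see \cite{eh}).
\end{itemize}
\end{remark}

\section{Constructing perfect ideals with many generators of low order}
\label{sec-construction}

The goal of this section is to produce the counterexamples of Item $(2)$.
The first lemma extends the mechanism of \cite[Example~2.3]{heitmann}.

\begin{lemma}\label{lemma-socle}
Let $x_1,\ldots,x_g$ be part of a regular system of parameters of $R$ and
$\mfp=(x_1,\ldots,x_g)$. Let $s,w_1,\ldots,w_t\in\mfp$ be monomials in the
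$x_i$, none dividing another, such that $L=(s,w_1,\ldots,w_t)$ contains a power
of each $x_i$. For any $y_1,\ldots,y_t\in R$, the ideal
\[
J=s\mfp+(w_1+y_1s,\ldots,w_t+y_ts)
\]
is perfect of height $g$.
\end{lemma}
\begin{proof}
We have $J+(s)=L$ and $\mfp\subseteq (J:s)$. If this inclusion were strict,
then $s\in J_{\mfp}$, so
\[
L_{\mfp}=J_{\mfp}\subseteq\mfp L_{\mfp}+(w_1+y_1s,\ldots,w_t+y_ts)R_{\mfp}.
\]
By Nakayama's Lemma, $L_{\mfp}$ would be generated by $t$ elements. But
Remark~\ref{rem-standard}$(c)$, applied in $R_{\mfp}$, gives
$\mu(L_{\mfp})=t+1$. Hence $(J:s)=\mfp$ and there is an exact sequence
\[
0\to R/\mfp\xrightarrow{\ s\ }R/J\to R/L\to 0.
\]
Its outer terms are Cohen--Macaulay of dimension $d-g$, and therefore so is
$R/J$.
\end{proof}

\begin{lemma}\label{lemma-count}
For $g,n\geq 3$, set $\gamma(g,n)=(n-2)(n-1)^{g-2}+2g-2$. If
$(g-2)(n-2)\geq 3$, then $\gamma(g,n)>\beta(g,n)$.
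\end{lemma}
\begin{proof}
One has $\gamma(3,n)-\beta(3,n)=(n-3)(n-4)/2$, which is positive for
$n\geq 5$. Moreover, $\gamma(4,4)=24>20=\beta(4,4)$ and
$\gamma(5,3)=16>15=\beta(5,3)$. So it suffices to see that
$\gamma(g,n)-\beta(g,n)$ does not decrease with $g$. Put $D=n-1$,
$a_g=\binom{D+g-1}{g}$ and $t_g=(D-1)^2D^{g-2}$. Then
\[
\beta(g+1,n)-\beta(g,n)=a_g,\qquad \gamma(g+1,n)-\gamma(g,n)=t_g+2.
\]
The inequality $a_3\leq t_3+2$ reads $5D^2(D-3)+4D+12\geq 0$, and holds for
$D\geq 2$. If $g\geq 3$ and $a_g\leq t_g+2$, then
\[
a_{g+1}=\frac{D+g}{g+1}\,a_g\leq\frac{D+3}{4}(t_g+2)\leq Dt_g+2=t_{g+1}+2,
\]
where the last inequality amounts to $2\leq 3t_g$.
\end{proof}

\begin{theorem}\label{FirstStep}
Let $g,n\geq 3$ and $d\geq g+(n-2)(n-1)^{g-2}$. Then $R$ has an $n$-large
perfect ideal $J\subseteq\mfm^{n-1}$ of height $g$ with
$\mu_n(J)=\mu(J)=\gamma(g,n)$. If $(g-2)(n-2)\geq 3$, it is a counterexample
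to Conjectures~A and~B.
\end{theorem}
\begin{proof}
Let $\Lambda$ be the set of $\alpha\in\mathbb{N}^{g-1}$ with
$\alpha_1\leq n-3$ and $\alpha_i\leq n-2$ for $2\leq i\leq g-1$. It has
$(n-2)(n-1)^{g-2}$ elements. Take $x_1,\ldots,x_g$ and $y_{\alpha}$,
$\alpha\in\Lambda$, forming part of a regular system of parameters. Fix
$N\geq n$ such that $N\geq|\alpha|$ for all $\alpha\in\Lambda$, and set
\[
s=x_1^{n-2},\qquad
w_{\alpha}=x_1^{\alpha_1}\cdots x_{g-1}^{\alpha_{g-1}}x_g^{N-|\alpha|}.
\]
None of the monomials $s,x_2^{n-1},\ldots,x_{g-1}^{n-1},w_{\alpha}$ divides
another, and $w_0=x_g^N$. By Lemma~\ref{lemma-socle},
\begin{equation}\label{eq-J}
J=(sx_1,\ldots,sx_g)+(x_2^{n-1},\ldots,x_{g-1}^{n-1})
+(y_{\alpha}s+w_{\alpha}\mid\alpha\in\Lambda)
\end{equation}
is perfect of height $g$. Since $N\geq n$, the leading forms of the
$\gamma(g,n)$ generators in \eqref{eq-J} are distinct monomials of degree
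$n-1$. Thus $J\subseteq\mfm^{n-1}$ and $\mu_n(J)=\mu(J)=\gamma(g,n)$.

If $I$ is a proper ideal with $J\subseteq I+\mfm^n$, then $I^*$ contains
$(x_i^*)^{n-1}$ for $1\leq i\leq g-1$. Hence
$\height(I)=\height(I^*)\geq g-1$, and $J$ is $n$-large. The last assertion
follows from Lemma~\ref{lemma-count}.
\end{proof}

\section{Bounding the number of generators through the leading forms}
\label{sec-bounds}

We now show that the ideals \eqref{eq-J} have about as many generators as
possible. Throughout the section, $J$ is a perfect ideal of height $g$. The
next lemma is well known.

\begin{lemma}\label{lemma-rees}
Let $f_1,\ldots,f_{g-1}\in J$ be a regular sequence,
$B=R/(f_1,\ldots,f_{g-1})$ and $M=JB$. If $\underline{x}$ is a system of
parameters of $B$ generating a reduction of $\mfm B$, then
$\length(M/\underline{x}M)=e(B)$. Consequently,
\[
\mu(J)\leq\mu(M)+g-1\leq e(B)+g-1.
\]
\end{lemma}
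\begin{proof}
The rings $B$ and $B/M=R/J$ are Cohen--Macaulay, of dimensions $d-g+1$ and
$d-g$. Hence $M$ is a maximal Cohen--Macaulay $B$-module with $e(M)=e(B)$,
which gives the equality. After enlarging $k$, such an $\underline{x}$ exists,
and $\mu(M)\leq\length(M/\underline{x}M)$.
\end{proof}

\begin{lemma}\label{lemma-ulrich}
In Lemma~\ref{lemma-rees}, suppose that $f_1^*,\ldots,f_{g-1}^*$ is a regular
sequence of degrees $d_i$, and let $\sigma=\sum_i(d_i-1)$. If $\mu(M)=e(B)$,
then $M\subseteq\mfm^{\sigma}B$.
\end{lemma}
\begin{proof}
Enlarge $k$ and take $\underline{x}$ whose leading forms $\underline{x}^*$ are
a linear system of parameters of the complete intersection $\gr(B)$. By
Lemma~\ref{lemma-rees}, the hypothesis means that $\mfm M=\underline{x}M$. Let
$j$ be the largest integer with $M\subseteq\mfm^jB$, and let $\mfa\neq 0$ be
the ideal of $\gr(B)$ generated by the image $\mfa_j$ of $M$ in $\gr(B)_j$.
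Then $\gr(B)_1\mfa_j=\underline{x}^*\mfa_j$, so $\mfa=T\mfa_j$, where
$T=k[\underline{x}^*]$.

The ring $\gr(B)$ is Gorenstein and free over $T$, and
$\gr(B)/(\underline{x}^*)$ has socle degree $\sigma$. Therefore
$\operatorname{Hom}_T(\gr(B),T)$ is a free $\gr(B)$-module generated by a map
$\tau$ that lowers degrees by $\sigma$. The kernel of $\tau$ contains no
nonzero ideal, because such an ideal would annihilate $\tau$. Thus
$0\neq\tau(\mfa)=T\tau(\mfa_j)$, and $j\geq\sigma$.
\end{proof}

\begin{lemma}\label{lemma-lift}
Suppose that $J\subseteq\mfm^{n-1}$ is $n$-large, and let $V=J^*_{n-1}$.
\begin{itemize}
\item[$(1)$] $V$ lies in no proper ideal of $G$ generated by at most $g-2$
forms.
\item[$(2)$] If $g=3$, or if $R=k[\![x_1,\ldots,x_d]\!]$, then
$\height(V)\geq g-1$.
\end{itemize}
\end{lemma}
\begin{proof}
If $V\subseteq(y_1^*,\ldots,y_c^*)$, with $y_i\in\mfm$, then
$J\subseteq(y_1,\ldots,y_c)+\mfm^n$. By Krull's Height Theorem, $c\geq g-1$.
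This proves $(1)$, and $(2)$ for $g=3$ follows because $G$ is factorial. If
$R=k[\![x_1,\ldots,x_d]\!]$, regard $V$ as a subset of $R$. Then
$J\subseteq VR+\mfm^n$ and $\height(VR)=\height(V)$.
\end{proof}

\begin{lemma}\label{lemma-line}
Let $k$ be infinite and let $V\subseteq G_D$ be a subspace with
$\dim V\geq 4$ and $2\leq\height(V)\leq 3$. Then the restriction of $V$ to a
general line of $\mathbb{P}^{d-1}$ has dimension at least $3$.
\end{lemma}
\begin{proof}
We may take $k$ algebraically closed. Suppose that the assertion fails. By
semicontinuity, the restriction of $V$ to every line has dimension at most
$2$. Let $\varphi$ be the rational map on $\mathbb{P}^{d-1}$ defined by $V$.
Its base locus has codimension at least $2$. Its image has dimension at least
$2$, for otherwise a general line would dominate the image, and $V$ would
restrict injectively to that line. Hence $\varphi$ contracts only finitely many
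prime divisors to points.

Let $F\in V$ be general and let $Z$ be its zero set. Then $\varphi$ is
generically defined and nonconstant on each component of $Z$. So the pairs
$(a,b)$ outside the base locus with $\varphi(a)\neq\varphi(b)$ are dense in
$Z\times Z$. For such a pair, evaluation at $a$ and $b$ has rank $2$ on $V$,
and is therefore injective on the restriction of $V$ to the line $ab$. It
follows that $F$ vanishes on this line. Thus $Z$ contains the line through any
two of its points, $Z$ is a hyperplane and $F$ is the power of a linear form.

Consequently, the linear forms $L$ with $L^D\in V$ form a cone of dimension at
least $4$. Four of them are linearly independent, so $\height(V)\geq 4$, a
contradiction.
\end{proof}

\begin{theorem}\label{SecondStep}
Let $n\geq 3$ and let $J\subseteq\mfm^{n-1}$ be an $n$-large perfect ideal of
height $g$.
\begin{itemize}
\item[$(1)$] If $g=3$, or if $R$ is a power series ring over a field, then
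$\mu(J)\leq(n-1)^{g-1}+g-1$.
\item[$(2)$] If $g=3$ and $\mu_n(J)\geq n$, then $\mu(J)\leq n^2-3n+6$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $D=n-1$ and $V=J^*_D$. By Lemma~\ref{lemma-lift}, $\height(V)\geq g-1$.
Enlarge $k$. Then $V$ contains a regular sequence of length $g-1$, and
Lemma~\ref{lemma-rees} gives $(1)$.

For $n=3$, Item $(2)$ follows from $(1)$. Let $n\geq 4$, so that
$\dim V\geq 4$. Note that $\height(V)\leq\height(J^*)=3$. By
Lemma~\ref{lemma-line}, there is a part $\underline{x}=x_3,\ldots,x_d$ of a
regular system of parameters such that the image of $V$ in the polynomial ring
in two variables $G/(\underline{x}^*)$ has height $2$ and dimension at least
$3$. Choose $f_1,f_2,f_3\in J$ of order $D$ whose leading forms are linearly
independent there, the first two being coprime.

Let $B=R/(f_1,f_2)$ and $M=JB$. The ring $\gr(B/\underline{x}B)$ is a complete
intersection of socle degree $2D-2$, in which $f_3^*$ is a nonzero element of
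degree $D$. Hence $\mfm^{D-2}f_3\neq 0$ in $B/\underline{x}B$, and a fortiori
$\mfm^{D-2}(M/\underline{x}M)\neq 0$. By Nakayama's Lemma,
$\mfm(M/\underline{x}M)$ has length at least $D-2$. Since $M/\underline{x}M$
has length $D^2$, we get $\mu(M)\leq D^2-D+2$ and
$\mu(J)\leq D^2-D+4=n^2-3n+6$.
\end{proof}

\section{The pairs for which the conjectures hold}\label{sec-true}

This section is devoted to the case $(g-2)(n-2)\leq 2$. No assumption is made
on the order of $J$ or on the characteristic. Two lemmas are needed, the first
for $(g,n)=(4,3)$ and the second for $(g,n)=(3,4)$.

\begin{lemma}\label{lemma-quadrics}
If $\mfp\subset G$ is a homogeneous prime of height $2$ with $\mfp_1=0$, then
$\dim_k\mfp_2\leq 4$.
\end{lemma}
\begin{proof}
Since $\mfp$ remains prime over $k(t)$, we may take $k$ infinite. Write
$G=T[u,v]$, where $u,v$ are linear forms and $T$ is a Noether normalization of
$G/\mfp$ generated by linear forms. No nontrivial $k$-linear combination of the
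images of $u$ and $v$ lies in the fraction field $K$ of $T$. Indeed, it would
be integral over $T$, hence in $T$, and $\mfp$ would contain a nonzero linear
form.

The kernel of the map $\mfp_2\to k[u,v]_2$ which sets $T_1=0$ consists of
elements $au+bv+c$, with $a,b\in T_1$ and $c\in T_2$. If such an element is
nonzero, then $a$ and $b$ are linearly independent, by the previous paragraph
and because $\mfp\cap T=0$. If $a'u+b'v+c'$ is another one, then $ab'=a'b$, as
otherwise $u\in K$. So $(a',b')=\lambda(a,b)$ with $\lambda\in k$, and
$c'=\lambda c$. The kernel has thus dimension at most $1$, while
$\dim k[u,v]_2=3$.
\end{proof}

\begin{lemma}\label{lemma-order2}
Let $J$ be a $4$-large perfect ideal of height $3$, with $J\subseteq\mfm^2$,
$J\not\subseteq\mfm^3$ and $\mu_4(J)\geq 4$. Then $\mu(J)\leq 10$.
\end{lemma}
\begin{proof}
For a regular sequence $f,h$, write $e(f,h)=e(R/(f,h))$. By
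Lemma~\ref{lemma-rees}, it is enough to find one in $J$ with $e(f,h)\leq 8$.

If the forms of degree at most $4$ of $J^*$ have no common factor, then, after
enlarging $k$, a nonzero quadric and a general quartic of $J^*$ are coprime,
and we are done. Suppose that they have a common irreducible factor. If it has
degree $2$, it is the leading form of some $f\in J$, and
$J\subseteq(f)+\mfm^5$, which is excluded. So the factor is a linear form
$X=x^*$.

Each $f\in J$ can be written as $f=xu+\varepsilon$, with $u\in\mfm$ and
$\varepsilon\in\mfm^3$. Let $\bar u$ and $\bar\varepsilon$ be the images of
$[u]_1$ and $[\varepsilon]_3$ in the polynomial ring $G/(X)$. They depend only
on $f$, and both vanish if $f\in\mfm^3$, because $J^*_3\subseteq(X)$. If
$f'=xu'+\varepsilon'$ is another element of $J$, then
$u'\varepsilon-u\varepsilon'=u'f-uf'\in J\cap\mfm^4$. As $J^*_4\subseteq(X)$,
\begin{equation}\label{eq-koszul}
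\bar u'\,\bar\varepsilon=\bar u\,\bar\varepsilon'.
\end{equation}

We claim that $\bar\varepsilon\notin(\bar u)$ for some $f\in J$. Otherwise, by
\eqref{eq-koszul}, there is one $\eta\in\mfm^2$ such that
$[\varepsilon-\eta u]_3\in(X)$ for all $f\in J$. Then
\[
f=(x+\eta)u+(\varepsilon-\eta u)\in(x+\eta)+x\mfm^2+\mfm^4=(x+\eta)+\mfm^4
\]
for all $f\in J$, and $J$ is not $4$-large.

Fix $f=xu+\varepsilon\in J$ with $\bar\varepsilon\notin(\bar u)$. Then $f$ has
order $2$ and $f^*=XY$, where $Y=[u]_1\neq 0$. The cubic form
$E=[\varepsilon]_3$ is not in the prime ideal $\mfq=(X,Y)$. In particular,
$e(f,u)=e(\varepsilon,u)=3$. Since $e(f,-)$ turns products into sums, we obtain
the following rule. If $h\in J$ and $u^jh\equiv\phi\pmod f$, where $\phi^*$ is
divisible neither by $X$ nor by $Y$, then $f,h$ is a regular sequence and
\begin{equation}\label{eq-rule}
e(f,h)=2\ord(\phi)-3j.
\end{equation}
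Write $J_2^*=XU$, with $U\subseteq G_1$. By \eqref{eq-koszul}, $U$ lies in the
span of $X$ and $Y$.

\medskip

\noindent\underline{{\sc Case 1}: $\dim U=2$.} Then $\bar u\neq 0$ and there is
$h=x^2+\varepsilon'\in J$ with $\varepsilon'\in\mfm^3$. By \eqref{eq-koszul},
$\bar\varepsilon'=0$, so $h=x^2+xb+c$, with $b\in\mfm^2$ and $c\in\mfm^4$.
Modulo $f$,
\[
u^2h\equiv\phi=\varepsilon^2-\varepsilon ub+u^2c\in\mfm^6,
\]
and $[\phi]_6\equiv E^2\not\equiv 0\pmod{\mfq}$. By \eqref{eq-rule},
$e(f,h)=6$.

\medskip

\noindent\underline{{\sc Case 2}: $\dim U=1$.} Now $J=(f)+(J\cap\mfm^3)$, so
$\mu_4(J)\geq 4$ implies $\dim(J_3^*/XYG_1)\geq 3$. Hence there is $h\in J$
with $h^*=XQ$, where $Q\in G_2$ and $Q\notin YG_1+kX^2$. Write $h=xb+c$, with
$b^*=Q$ and $c\in\mfm^4$. Modulo $f$,
\[
uh\equiv\psi=uc-b\varepsilon\in\mfm^5,\qquad [\psi]_5=Y[c]_4-QE\notin(Y).
\]
If $[\psi]_5\notin(X)$, then $e(f,h)=7$ by \eqref{eq-rule}.

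Suppose that $[\psi]_5\in(X)$. Then $X$ and $Y$ are independent and
$QE\in\mfq$, so $Q=XL+YL'$ for some $L,L'\in G_1$. By the choice of $Q$,
$L\notin\mfq$. Let $l'\in\mfm$ lift $L'$ and replace $h,b,c$ by $h-l'f$,
$b-l'u$, $c-l'\varepsilon$. This does not change $\psi$, and now $Q=XL$. From
$[\psi]_5\in(X)$ we get $[c]_4\in(X)$. Thus $h=x^2l+xb'+c'$, with $l^*=L$,
$b'\in\mfm^3$ and $c'\in\mfm^5$. Modulo $f$,
\[
u^2h\equiv\phi=\varepsilon^2l-\varepsilon ub'+u^2c'\in\mfm^7,
\]
and $[\phi]_7\equiv E^2L\not\equiv 0\pmod{\mfq}$. By \eqref{eq-rule},
$e(f,h)=8$.
\end{proof}

\begin{theorem}\label{ThirdStep}
Suppose that $(g-2)(n-2)\leq 2$. If $J$ is an $n$-large perfect ideal of height
$g$ with $\mu_n(J)\geq\beta(g-1,n)$, then $\mu(J)\leq\beta(g,n)$.
\end{theorem}
\begin{proof}
If $g=2$, then $J\not\subseteq\mfm^n$, and the Hilbert--Burch Theorem gives
$\mu(J)\leq n=\beta(2,n)$, whatever $\mu_n(J)$ is. If $n=2$, then $J$ contains
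$g-1$ elements of a regular system of parameters, so $\mu(J)\leq g=\beta(g,2)$
by Lemma~\ref{lemma-rees}.

Three pairs remain. Observe that, if $g\geq 3$ and $w\in J\setminus\mfm^2$,
then $J/(w)$ is an $n$-large perfect ideal of height $g-1$ in the regular ring
$R/(w)$, and $\mu(J)\leq\mu(J/(w))+1$. For $g=3$ this gives
$\mu(J)\leq n+1\leq\beta(3,n)$. So, in height three, we may suppose that
$J\subseteq\mfm^2$.

\medskip

\noindent\underline{$(g,n)=(3,3)$.} Theorem~\ref{SecondStep}$(1)$ gives
$\mu(J)\leq 6=\beta(3,3)$. The hypothesis on $\mu_3(J)$ has not been used.

\medskip

\noindent\underline{$(g,n)=(3,4)$.} Here $\mu_4(J)\geq 4$. The bound
$\mu(J)\leq 10=\beta(3,4)$ is Theorem~\ref{SecondStep}$(2)$ if
$J\subseteq\mfm^3$, and Lemma~\ref{lemma-order2} otherwise.

\medskip

\noindent\underline{$(g,n)=(4,3)$.} If $J\not\subseteq\mfm^2$, then
$\mu(J)\leq 7$, by the observation above and the case $(3,3)$. Suppose that
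$J\subseteq\mfm^2$ and let $V=J_2^*$, so $\dim V\geq\beta(3,3)=6$. Assume that
$V$ lies in a homogeneous prime $\mfp$ of height at most $2$. Either $\mfp$ is
principal or, by Lemma~\ref{lemma-quadrics}, it contains a nonzero linear form.
In both cases two forms generate $\mfp$, against Lemma~\ref{lemma-lift}$(1)$.
Thus $\height(V)\geq 3$.

Enlarge $k$ and choose $f_1,f_2,f_3\in J$ whose leading forms are a regular
sequence of quadrics. Let $B=R/(f_1,f_2,f_3)$ and $M=JB$. Since $\dim V>3$, we
have $M\not\subseteq\mfm^3B$. By Lemmas~\ref{lemma-rees}
and~\ref{lemma-ulrich}, $\mu(M)<e(B)=8$. Hence $\mu(J)\leq 10=\beta(4,3)$.
\end{proof}

\section{Unboundedness in mixed characteristic and proof of the main result}
\label{sec-mixed}

In this section $p$ is a prime, $k=\overline{\mathbb{F}}_p$ and $W$ is the
ring of Witt vectors of $k$. We rely on the following result.

\begin{citedtheorem}[Achinger--Zdanowicz \cite{az}]
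Let $S$ be obtained from $\mathbb{P}^3_k$ by blowing up all the
$\mathbb{F}_p$-rational points, and then the strict transforms of all the
$\mathbb{F}_p$-rational lines. Then $S$ does not lift to characteristic zero.
In particular, it is not the closed fibre of a flat projective scheme over a
complete discrete valuation ring of characteristic zero with residue field
$k$.
\end{citedtheorem}

\begin{notation}\label{not-cone}
The variety $S$ is a smooth projective threefold with
$H^1(S,\mco_S)=H^2(S,\mco_S)=0$. Let $\mco_S(1)$ be a sufficiently high power
of an ample line bundle. By \cite{mumford}, its section ring has the form
\[
C=\bigoplus_{j\geq 0}H^0(S,\mco_S(j))=k[T_1,\ldots,T_m]/P,
\]
where the prime ideal $P$ is generated by quadrics. Let $q=(q_1,\ldots,q_r)$ be
a basis of $P_2$, seen as a row. By Serre vanishing and Serre duality, we may
also suppose that
\begin{gather*}
H^1(S,\mco_S(j))=H^2(S,\mco_S(j))=0\quad\text{for all }j,\\
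H^1(S,\mathcal{T}_S(j))=0\quad\text{for }j\neq 0,
\end{gather*}
where $\mathcal{T}_S$ is the tangent bundle. Thus $C$ is a Cohen--Macaulay
domain of dimension $4$ and $\height(P)=m-4$.
\end{notation}

The next computation goes back to Schlessinger \cite{schlessinger}.

\begin{lemma}\label{lemma-T1}
Let $\varphi:P\to C$ be a $k[T]$-linear map, homogeneous of degree $j\neq 0$.
Then there are $\Delta_1,\ldots,\Delta_m\in C_{j+1}$ such that
$\varphi(F)=\sum_l\Delta_l\,\partial F/\partial T_l$ for all $F\in P$.
\end{lemma}
\begin{proof}
Let $\mathcal{N}$ be the normal bundle of $S$ in $\mathbb{P}^{m-1}$. The map
$\varphi$ induces a section of $\mathcal{N}(j)$, which determines $\varphi$
because $C$ is a domain. The partial derivatives define a surjection
$\mco_S(1)^m\to\mathcal{N}$. By the Euler sequence, its kernel $\mathcal{E}$ is
an extension of $\mathcal{T}_S$ by $\mco_S$. Hence $H^1(S,\mathcal{E}(j))=0$,
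and $C_{j+1}^m\to H^0(S,\mathcal{N}(j))$ is onto.
\end{proof}

\begin{lemma}\label{lemma-straighten}
Let $(A,\mfn,k)$ be a complete regular local ring and
$R=A[\![T_1,\ldots,T_m]\!]$. Suppose that $I^*=PG$ for some ideal $I$ of $R$.
Then $S$ is the closed fibre of a flat projective $A$-scheme.
\end{lemma}
\begin{proof}
Write $\gr(A)=k[Z]$, so that $G=k[Z,T]$ is bigraded and $PG$ is bihomogeneous.
Let $\rho_1,\ldots,\rho_t$ be columns generating the relations of $q$ over
$k[T]$, the entries of $\rho_i$ being forms of degree $e_i$. For each $j\geq 0$
we construct an ideal $I_j$ of $R$ with $I_j^*=PG$, a row $q^{(j)}$ of
quadratic forms in $A[T]$ lifting $q$, and columns $\rho_i^{(j)}$ of forms of
degree $e_i$ in $A[T]$ lifting $\rho_i$, such that
\begin{equation}\label{eq-induction}
q^{(j)}\text{ has its entries in }I_j+\mfm^{j+3},\qquad
q^{(j)}\rho_i^{(j)}\in\mfn^{j+1}A[T].
\end{equation}
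For $j=0$, take $I_0=I$ and arbitrary lifts.

Assume \eqref{eq-induction}, and let $f=q^{(j)}+\varepsilon$ be a row with
entries in $I_j$, where $\varepsilon$ has entries in $\mfm^{j+3}$. Set
$E=[\varepsilon]_{j+3}$ and $\Theta_i=[q^{(j)}\rho_i^{(j)}]_{j+3+e_i}$. The
form $\Theta_i$ has degree $j+1$ in $Z$ and degree $e_i+2$ in $T$. Since
$f\rho_i^{(j)}\in I_j\cap\mfm^{j+3+e_i}$, we have $\Theta_i+E\rho_i\in PG$.
Decompose $E=E'+E''$, where $E'$ is the part of degree $2$ in $T$. Separating
bidegrees,
\begin{equation}\label{eq-split}
E''\rho_i\in PG,\qquad \Theta_i+E'\rho_i=q\,\Gamma_i,
\end{equation}
for some columns $\Gamma_i$ of degree $j+1$ in $Z$ and degree $e_i$ in $T$.

By the first part of \eqref{eq-split}, the coefficient in $E''$ of each
monomial in $Z$ defines a homogeneous $k[T]$-linear map $P\to C$, of nonzero
degree. By Lemma~\ref{lemma-T1},
\[
E''=\sum_l\Delta_l\,\frac{\partial q}{\partial T_l}+q\,\Omega,
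\]
where $\Delta_l\in G_{j+2}$ and $\Omega$ is an $r\times r$ matrix over
$G_{j+1}$. Lift $\Delta_l$ to $\delta_l\in\mfm^{j+2}$, and $\Omega$ to a matrix
$\omega$ over $\mfm^{j+1}$. Lift $E'$ and $\Gamma_i$ to $\varepsilon'$ and
$\gamma_i$, whose entries are forms of $A[T]$ of degrees $2$ and $e_i$, with
coefficients in $\mfn^{j+1}$.

Let $\theta$ be the continuous $A$-algebra endomorphism of $R$ given by
$T_l\mapsto T_l-\delta_l$. It induces the identity on $G$. So $\theta$ is an
automorphism and $I_{j+1}=\theta(I_j)$ satisfies $I_{j+1}^*=PG$. Modulo
$\mfm^{j+4}$,
\[
\theta(f)(1-\omega)\equiv q^{(j)}+\varepsilon
-\sum_l\delta_l\frac{\partial q^{(j)}}{\partial T_l}-q^{(j)}\omega
\equiv q^{(j)}+\varepsilon'.
\]
Put $q^{(j+1)}=q^{(j)}+\varepsilon'$ and
$\rho_i^{(j+1)}=\rho_i^{(j)}-\gamma_i$. The congruence above gives the first
part of \eqref{eq-induction} for $j+1$. The form $q^{(j+1)}\rho_i^{(j+1)}$ has
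coefficients in $\mfn^{j+1}$, and its class modulo $\mfn^{j+2}$ is
$\Theta_i+E'\rho_i-q\,\Gamma_i=0$. This gives the second part.

The sequences $q^{(j)}$ and $\rho_i^{(j)}$ converge coefficientwise to
homogeneous lifts $\tilde q$ and $\tilde\rho_i$ with $\tilde q\tilde\rho_i=0$.
Let $\tilde C=A[T]/(\tilde q)$. Since all the relations of $q$ lift,
$\operatorname{Tor}_1^A(\tilde C,k)=0$. So each graded piece of $\tilde C$ is a
free $A$-module, and $\operatorname{Proj}(\tilde C)$ is the required scheme.
\end{proof}

\begin{definition}\label{def-mixed}
For $N\geq 3$, let
\[
A=W[\![z_1,z_2,y_0,\ldots,y_N]\!]/(p-z_1^{N+1}),\qquad
R=A[\![T_1,\ldots,T_m,x]\!].
\]
Then $R$ is a complete regular local ring of characteristic zero and dimension
$N+m+4$, with regular system of parameters $z_1,z_2,y_i,T_l,x$. Let $Q$ be the
ideal generated by lifts of $q_1,\ldots,q_r$ to quadratic forms over $W$, and
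let
\[
J_N=Q+H,\qquad
H=(x^2,xz_1,xz_2)+(xy_i+z_1^{N-i}z_2^i\mid 0\leq i\leq N).
\]
The generators of $H$ are those of \cite[Example~2.3]{heitmann}.
\end{definition}

\begin{lemma}\label{lemma-perfect}
The ideal $J_N\subseteq\mfm^2$ is perfect of height $m-1$, and
$\mu_3(J_N)=r+N+4$.
\end{lemma}
\begin{proof}
The identity $z_1^{N+1}=z_1(xy_0+z_1^N)-y_0(xz_1)$ shows that $p\in J_N$ and
that
\[
R/J_N=k[\![z_1,z_2,y_0,\ldots,y_N,T,x]\!]/(P,H).
\]
By Lemma~\ref{lemma-socle}, with $s=x$, the ring $k[\![z,y,x]\!]/(H)$ is
Cohen--Macaulay of dimension $N+1$. The ring $R/J_N$ is flat over it, and the
closed fibre is the completion of $C$. So $R/J_N$ is Cohen--Macaulay of
dimension $N+5$, and $\height(J_N)=m-1$. The leading forms of the $r+N+4$ given
generators are linearly independent quadrics.
\end{proof}

\begin{lemma}\label{lemma-large}
The ideal $J_N$ is $3$-large.
\end{lemma}
\begin{proof}
Suppose that $J_N\subseteq I+\mfm^3$, where $I$ is a prime of height $m-3$.
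Write $X=x^*$ and $Y_i=y_i^*$. Then $I^*$ has height $m-3$ and contains $P$ and
$X^2$. Since $(P,X)$ is a prime of $G$ of height $m-3$, it is the only prime of
that height which can contain $I^*$. Hence
\begin{equation}\label{eq-sandwich}
PG\subseteq I^*\subseteq(P,X).
\end{equation}

We claim that $X\in I^*$. Suppose that, for some $j\geq 3$, we have elements
$\xi,\eta_0,\eta_1$ of $R$, with leading forms $X,Y_0,Y_1$, such that
\[
\xi\eta_i+\varepsilon_i\in I,\qquad\varepsilon_i\in\mfm^j,\qquad i=0,1.
\]
For $j=3$ one can take $x,y_0,y_1$. Then
$\eta_1\varepsilon_0-\eta_0\varepsilon_1\in I$, so
$Y_1[\varepsilon_0]_j=Y_0[\varepsilon_1]_j$ in $G/(P,X)$. This is a polynomial
ring over $C$ having $Y_0$ and $Y_1$ among its variables. Thus there are
$a,b_0,b_1\in\mfm^{j-1}$ such that
$[\varepsilon_i-a\eta_i-\xi b_i]_j\in PG$ for $i=0,1$. Since $PG\subseteq I^*$
and $ab_i\in\mfm^{j+1}$, it follows that
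\[
(\xi+a)(\eta_i+b_i)\in I+\mfm^{j+1},\qquad i=0,1.
\]
Iterating and passing to the limit, we obtain $\xi,\eta_0\in R$ with $\xi^*=X$,
$\eta_0^*=Y_0$ and $\xi\eta_0\in I$. By \eqref{eq-sandwich}, $\eta_0\notin I$.
Therefore $\xi\in I$, as claimed, and $I^*=(P,X)$.

The natural map $A[\![T]\!]\to R/(\xi)$ is an isomorphism, and the ideal of
leading forms of $I/(\xi)$ is generated by $P$. By
Lemma~\ref{lemma-straighten}, $S$ is the closed fibre of a flat projective
$A$-scheme. Its base change to the discrete valuation ring
\[
A/(z_2,y_0,\ldots,y_N)=W[\![z_1]\!]/(p-z_1^{N+1})
\]
contradicts the theorem of Achinger and Zdanowicz.
\end{proof}

\begin{theorem}\label{FourthStep}
Let $g\geq m-1$, $n\geq 3$ and $N\geq 3$. There is a complete regular local
ring of characteristic zero, with residue field $k$, having an $n$-large
perfect ideal $J$ of height $g$ with $\mu_n(J)>N$.
\end{theorem}
\begin{proof}
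Let $c=g-m+1$, $R'=R[\![w_1,\ldots,w_c]\!]$ and
$J=J_NR'+(w_1,\ldots,w_c)$. By Lemma~\ref{lemma-perfect}, $J$ is perfect of
height $g$, and $\mu_n(J)\geq\mu_3(J_N)>N$. Let $\mfm'$ be the maximal ideal of
$R'$, and suppose that $J\subseteq I+(\mfm')^3$ with $\height(I)=g-2$. Then $I$
contains elements $w_i'\equiv w_i\pmod{(\mfm')^3}$, and the natural map
$R\to R'/(w_1',\ldots,w_c')$ is an isomorphism. The image $\bar I$ of $I$ has
height $m-3$ and $J_N\subseteq\bar I+\mfm^3$, against Lemma~\ref{lemma-large}.
So $J$ is $3$-large, and hence $n$-large.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Item $(1)$ follows from Theorem~\ref{ThirdStep}, since Conjecture~B implies
Conjecture~A. Item $(2)$ is Theorem~\ref{FirstStep}. In Item $(3)$, the upper
bounds come from Theorem~\ref{SecondStep}. The ideals of
Theorem~\ref{FirstStep} give the lower bound for both conjectures, because the
proof of Lemma~\ref{lemma-count} shows that
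$\gamma(g,n)\geq\beta(g,n)\geq\beta(g-1,n)$ for all $g,n\geq 3$. Note that
$\gamma(3,n)=n^2-3n+6$. Item $(4)$ is Theorem~\ref{FourthStep}, with
$g_0=m-1$.
\end{proof}

The same ideals settle the point left open in \cite[Remark~2.10]{heitmann}.

\begin{corollary}\label{cor-remark}
Let $J\subseteq\mfm^{n-1}$ be a perfect ideal of height $g$. If
$\height(J^*_{n-1})\geq g-1$, then $J$ is $n$-large. The converse holds in power
series rings over a field, and fails in some complete regular local rings of
mixed characteristic.
\end{corollary}
\begin{proof}
If $J\subseteq I+\mfm^n$, then $J^*_{n-1}\subseteq I^*$, which gives the first
assertion. The converse for power series rings is
Lemma~\ref{lemma-lift}$(2)$. The ideal $J_N$ is $3$-large of height $g=m-1$,
while its leading quadrics lie in $(P,X)$, which has height $g-2$.
\end{proof}

\section{Two examples}\label{sec-examples}

We first write down the counterexample of height three with the least possible
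$n$.

\begin{example}
Let $g=3$ and $n=5$, so $\beta(3,5)=15$. Let $R$ be the power series ring, over
any field, in $x_1,x_2,x_3$ and twelve further variables $y_{ij}$, with
$0\leq i\leq 2$ and $0\leq j\leq 3$. Taking $N=5$ in \eqref{eq-J}, we get
\[
J=\big(x_1^4,\;x_1^3x_2,\;x_1^3x_3,\;x_2^4\big)+
\big(x_1^3y_{ij}+x_1^ix_2^jx_3^{5-i-j}\mid 0\leq i\leq 2,\ 0\leq j\leq 3\big).
\]
This ideal is perfect of height three. It lies in no ideal $(y)+\mfm^5$ with
$y\in\mfm$, because $x_1^4$ and $x_2^4$ are coprime. Nevertheless,
$\mu_5(J)=16$.
\end{example}

Conjecture~A is true when $\dim R=g$, by \cite[Proposition~2.2]{heitmann}.
Conjecture~B fails even there.

\begin{example}
Let $R=k[\![x,y,z]\!]$, $g=3$, $n=6$ and $J=x^3\mfm^2+(y^5)+\mfm^7$. The ideal
$J$ is $\mfm$-primary, and it is $6$-large because it contains $x^5$ and $y^5$.
Its minimal monomial generators are the six monomials of degree $5$ divisible
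by $x^3$, the monomial $y^5$, and the fifteen monomials $x^iy^jz^{7-i-j}$ with
$i\leq 2$ and $j\leq 4$. Therefore
\[
\mu_6(J)=7\geq 6=\beta(2,6)\qquad\text{and}\qquad\mu(J)=22>21=\beta(3,6).
\]
\end{example}

\end{document}
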